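\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\SI}{\Sigma}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cro}{\operatorname{cr}}

\begin{document}

\title{The Pfaffian formula for dimers on surface graphs is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dimer partition function of a graph in an oriented surface of genus $g$ is a linear combination of $4^g$ Pfaffians, indexed by spin structures.
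We prove a converse: on a suitable graph, these Pfaffians can be prescribed independently of one another.
It follows that the number $4^g$ cannot be lowered, even if one allows complex matrices of any size in which each edge weight enters with rank two.
The best lower bound known so far was $(8/3)^g$, for signed adjacency matrices. We obtain the exact number of Pfaffians for every compact surface,
with or without boundary, orientable or not. We also show that on every bipartite graph with a wide enough Newton polytope, the sum over spin structures
is the unique shortest formula by twisted adjacency matrices.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The dimer partition function $Z(\G;w)$ of a finite graph $\G$ with edge weights $w$ is the weighted number of its perfect matchings.
Kasteleyn \cite{Kas} showed that it is a Pfaffian when $\G$ is planar, and announced that $4^g$ Pfaffians suffice in genus $g$.
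This was proved by Galluccio and Loebl \cite{GL} and by Tesler \cite{Tes}. Cimasoni and Reshetikhin \cite{CR1} identified the terms with spin structures
and the coefficients with Arf invariants, and then extended the result to compact oriented surfaces $\SI$ with boundary \cite[Theorem 2.4]{CR2}.
The latter theorem contains two formulas. The first one writes the contribution $Z_\alpha$ of a homology class as a combination of $2^{b}$ Pfaffians,
where $b=\dim H_1(\SI;\Z_2)$. The second one writes $Z$ as a combination with $4^g$ non-zero terms. Non-orientable surfaces are treated in \cite{Tes,Cim}.

It is natural to ask whether so many terms are needed. The least number of signed adjacency matrices whose Pfaffians combine to give $Z(\G;w)$ is called the
Pfaffian number $\pf(\G)$. Norine \cite{Nor} conjectured that it is a power of $4$, which Miranda and Lucchesi \cite{ML} disproved.
Loebl and Masbaum \cite{LM} proved that $4^g$ is optimal for the Ising model, for matrices given by a restricted class of orientations of the Fisher graph.
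For dimers, Pfaffian numbers were shown to be unbounded only recently, by Junchaya, Miranda and Lucchesi \cite{JML}.
The best bounds known to us are
\[
(8/3)^g\;\le\;\max\{\pf(\G)\,|\,\G\text{ has genus at most }g\}\;\le\;4^g,
\]
the lower one being due to Pant and Singh \cite{PS1}. It comes from disjoint copies of $K_{3,3}$. These do not reach the upper bound:
two copies have Pfaffian number $13$ \cite{PS2}.

\medskip

We show that this maximum is $4^g$, and that much more general matrices do not help. After recalling the Pfaffian formula (Section \ref{sec:formula}),
we prove a converse to it (Section \ref{sec:converse}): any family of skew-symmetric matrices indexed by spin structures arises from a single graph with complex weights.
In particular, the boundary vectors of the dimer field theory of \cite{CR2}, on a surface of genus $g$ with one boundary component, are exactly
the sums of $4^g$ Gaussian vectors of the same parity.

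Our main result, Theorem \ref{thm:main}, is deduced from this in Section \ref{sec:optimal}. Let $\rk P$ denote the least $k$ such that the polynomial $P$
is a limit of sums of $k$ Pfaffians of the form $\Pf(A_0+\sum_ew_eA_e)$, with complex skew-symmetric matrices of any size and each $A_e$ of rank at most two.
Then every compact connected surface contains a graph $\G$ such that
\[
\rk Z_\alpha(\G;w)=2^{b}\quad\text{for all $\alpha$},\qquad\text{and}\qquad \rk Z(\G;w)=2^{h},
\]
where $h$ is twice the genus in the orientable case, and the number of cross-caps otherwise. Thus both formulas of \cite[Theorem 2.4]{CR2} are optimal.
The same rank is attained by the Ising model on every graph of large face-width in a closed surface. The graphs of Theorem \ref{thm:main} are exponentially large,
but we also give bipartite graphs with $O(g)$ vertices and Pfaffian number $4^g$.

Finally, Section \ref{sec:bipartite} uses height functions to show that the value $4^g$ is not exceptional. It is attained by every bipartite graph whose Newton polytope
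is wide enough, for instance by every cubic bipartite surface graph of large face-width. For these graphs, the formula with $4^g$ terms is moreover unique.

Throughout, $\SI$ is a compact connected surface, possibly with boundary and possibly non-orientable. Graphs are finite and loopless, and may have multiple edges.
Weights are complex numbers or indeterminates, and $i=\sqrt{-1}$.

\section{Pfaffian formulas on surface graphs}
\label{sec:formula}

The results of this section are known. We include short proofs, in the spirit of \cite{Tes,LM}, since the same computation will give the converse.

\subsection{Partition functions and quadratic forms}

A {\em surface graph\/} is a graph $\G$ embedded in $\SI$; its faces need not be discs. A {\em dimer configuration\/} $D$ is a perfect matching of $\G$,
and $w(D)=\prod_{e\in D}w_e$. Fixing a boundary condition in the sense of \cite{CR2} amounts to deleting the unmatched boundary vertices, so this case is included.

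Set $H=H_1(\SI;\Z_2)$ and $b=\dim H$, and let $h$ be the rank of the intersection form on $H$. Fix a dimer configuration $D_0$. For $\varphi\colon H\to\C$, set
\[
Z_\varphi(\G;w)=\sum_D\varphi([D+D_0])\,w(D).
\]
The constant function $1$ gives $Z$, and the indicator function of a class $\alpha$ gives $Z_\alpha$.

Let $Q$ be the set of {\em quadratic forms\/}, that is, of maps $q\colon H\to\Z_4$ with
\[
q(\alpha+\alpha')=q(\alpha)+q(\alpha')+2\,\alpha\cdot\alpha'.
\]
It is an affine space over $H^*$, a linear form $\ell$ acting by $q\mapsto q+2\ell$. If $\SI$ is orientable, then each $q$ is twice an ordinary $\Z_2$-valued quadratic form,
and $Q$ can be identified with the set of spin structures. The $2^b$ functions $i^q$ form an orthogonal basis of $\C^H$. Writing $Z^q$ for $Z_{i^q}$, we get
\begin{equation}\label{equ:fourier}
Z_\varphi=\sum_{q\in Q}\hat\varphi(q)Z^q,\qquad\text{where}\quad\hat\varphi(q)=2^{-b}\sum_{\alpha\in H}\varphi(\alpha)\,i^{-q(\alpha)}.
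\end{equation}
Let $r(\varphi)$ be the number of $q$ with $\hat\varphi(q)\neq0$. It equals $2^b$ for the indicator function of a class. For $\varphi=1$, expanding the square gives
$|\hat1(q)|^2=2^{-b}\sum_\gamma i^{q(\gamma)}$, where $\gamma$ runs over the radical of the intersection form. On the radical, $i^q$ is a character with values $\pm1$.
So $\hat1(q)\ne0$ exactly when $q$ vanishes there, and $r(1)=2^h$.

\subsection{Drawings}

Fix a closed disc $\Delta$ in the interior of $\SI$, and points $p_1,\dots,p_n$ in this cyclic order on $\partial\Delta$. A {\em drawing\/} is a graph $G$ with vertices
$p_1,\dots,p_n$ whose edges are curves in general position, meeting $\Delta$ only at their ends. Edges may cross each other and themselves.
Each edge $e$ has a class $[e]\in H_1(\SI,\Delta;\Z_2)=H$. Given weights $x_e$ and $q\in Q$, let $B^q$ be the skew-symmetric matrix with entries
\begin{equation}\label{equ:B}
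B^q_{jk}=\sum_{e\text{ joining }p_j,\,p_k}i^{q([e])}x_e\qquad(j<k).
\end{equation}
For a matching $M$ of $G$, set $[M]=\sum_{e\in M}[e]$, and let $\cro(M)$ count the crossings between distinct edges of $M$.
We write $B_S$ for the principal submatrix of $B$ indexed by $S$. The Pfaffian of a matrix of odd size is $0$, and that of the empty matrix is $1$.

\begin{lem}\label{lem:sign}
For all $q\in Q$ and $S\subset\{1,\dots,n\}$,
\[
\Pf(B^q_S)=\sum_M(-1)^{\cro(M)}\,i^{q([M])}\,x(M),
\]
where $M$ runs over the matchings of $G$ that cover exactly the $p_j$ with $j\in S$.
\end{lem}
\begin{proof}
Close up each edge of $M$ by a chord of $\Delta$, and let $\kappa(M)$ be the number of pairs of chords that cross. The sign of $M$ in the expansion of the Pfaffian
is $(-1)^{\kappa(M)}$. The sum of $[e]\cdot[e']$ over all pairs of edges of $M$ is $\cro(M)+\kappa(M)$ modulo $2$. Hence
$q([M])=\sum_{e\in M}q([e])+2\cro(M)+2\kappa(M)$, and the lemma follows.
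\end{proof}

\subsection{The Pfaffian formula}

Let $\G$ be a surface graph that meets $\Delta$ exactly in the vertices $p_1,\dots,p_n$, and let $I$ be the set of its other vertices.
Denote by $\D(\G\,|\,S)$ the set of matchings that cover $I$ and, among the $p_j$, exactly those with $j\in S$.

Choose disjoint arcs $\tau_v$, for $v\in I$, from $v$ to the part of $\partial\Delta$ that follows $p_n$, avoiding the other vertices and transverse to the edges.
Pull each $v$ to $\partial\Delta$, prolonging its edges parallel to $\tau_v$. This turns $\G$ into a drawing. Let $m_e$ be the number of crossings of $e$ with the arcs $\tau_v$
such that $v$ is not an end of $e$. Since any $D\in\D(\G\,|\,S)$ has exactly one edge at each $v\in I$, we have $\cro(D)=\sum_{e\in D}m_e$.
Let $A^q$ be the matrix (\ref{equ:B}) for the weights $x_e=(-1)^{m_e}w_e$. Lemma \ref{lem:sign} gives
\begin{equation}\label{equ:pull}
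\sum_{D\in\D(\G\,|\,S)}i^{q([D])}\,w(D)=\Pf(A^q_{S\cup I}).
\end{equation}

Let $A(w)$ be the skew-symmetric adjacency matrix of $\G$ for some fixed orientation of the edges. By a {\em twisted adjacency matrix\/}, we mean a matrix $A(\lambda w)$,
where $(\lambda w)_e=\lambda_ew_e$ and all $\lambda_e\in\C^*$.

\begin{prop}[\cite{GL,Tes,CR1,CR2,Cim}]\label{prop:formula}
For any surface graph and any $q\in Q$, we have $Z^q(\G;w)=c\Pf A(\lambda w)$, where $c$ and the $\lambda_e$ are powers of $i$. They are signs if $\SI$ is orientable.
Hence $Z_\varphi$ is a linear combination of $r(\varphi)$ such Pfaffians.
\end{prop}
\begin{proof}
Take $\Delta$ disjoint from $\G$, so that $n=0$. The arcs $\tau_v$ cancel in $[D]+[D_0]$, which is therefore the class of the cycle $D+D_0$.
By (\ref{equ:pull}), $Z^q=i^{q([D_0])}\Pf(A^{q'})$, where $q'(\alpha)=q(\alpha)+2\,[D_0]\cdot\alpha$. Now use (\ref{equ:fourier}).
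\end{proof}

\subsection{Three ways of counting Pfaffians}

Let $\pf_\C(\G)$ be the least number of twisted adjacency matrices whose Pfaffians have $Z(\G;w)$ as a linear combination, identically in $w$.
Requiring $\lambda_e=\pm1$ gives the {\em Pfaffian number\/} $\pf(\G)$.

More generally, call a polynomial in variables $w_e$ a {\em read-once Pfaffian\/} if it can be written as
\[
\Pf\Big(A_0+\sum_ew_eA_e\Big),
\]
where $A_0$ and the $A_e$ are complex skew-symmetric matrices of the same size, and each $A_e$ has rank at most two. The size is arbitrary.
The name follows the read-once determinants of \cite{AJ}. Such a polynomial is multi-affine, i.e.\ of degree at most one in each variable.
Adding a constant diagonal block of size two shows that its scalar multiples are read-once Pfaffians too.

The {\em Pfaffian rank\/} $\rk P$ of a multi-affine polynomial $P$ is the least $k$ such that $P$ lies in the Zariski closure of the set of sums of $k$ read-once Pfaffians.
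It does not increase when variables are rescaled or given numerical values, nor when passing to a limit. We have
\[
\rk Z(\G;w)\le\pf_\C(\G)\le\pf(\G).
\]
By Proposition \ref{prop:formula}, $\rk Z_\varphi\le r(\varphi)$, and $\pf(\G)\le4^g$ if $\SI$ is orientable of genus $g$.

\begin{rem}
Some condition on the $A_e$ is necessary, since every polynomial is a single determinant with affine entries \cite{Val}.
The condition above says that each weight multiplies one product of two Fermions. It allows, for example, any enlargement of the graph in which each $w_e$ remains the weight
of a single edge.
\end{rem}

\section{A converse to the Pfaffian formula}
\label{sec:converse}

\subsection{Removing crossings}

We use the crossover gadget of the theory of matchgates \cite{CG}. It is the {\em ladder\/}
\[
\begin{array}{ccccc}
1&\text{---}&u&\text{---}&2\\
|&&|&&|\\
4&\text{---}&v&\text{---}&3
\end{array}
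\]
in which the edge $uv$ has weight $-1$ and the six other edges have weight $1$. For a set $X$ of corners, let $f(X)$ be the partition function of the ladder with $X$ deleted.
Listing the matchings gives
\begin{gather*}
f(\emptyset)=-1+1+1=1,\qquad f(\{1,3\})=f(\{2,4\})=1,\qquad f(\{1,2,3,4\})=-1,\\
f(\{1,4\})=f(\{2,3\})=-1+1=0,\qquad f(\{1,2\})=f(\{3,4\})=0,
\end{gather*}
and $f(X)=0$ if $|X|$ is odd.

Let $G$ be a drawing with weights $x$. Its crossings cut its edges into {\em segments\/}. Replace a small disc around each crossing by a ladder, attaching the four segments
to the four corners. This gives a surface graph $G^\times$. Give the weight $(-1)^{s(e)}x_e$ to the first segment of each edge $e$, where $s(e)$ is the number of its
self-crossings, and the weight $1$ to its other segments. Call $w$ the resulting weight system, and let $D_*$ consist of the three vertical edges of every ladder.

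If $G$ is bipartite, orient its edges from black to white, so that the first segment is at the black end. At each crossing the two incoming segments are neighbors,
and we attach them to the corners $1$ and $2$. Then $G^\times$ is bipartite, with $1,2,v$ white and $3,4,u$ black.

\begin{prop}\label{prop:uncross}
For all $q\in Q$ and $S\subset\{1,\dots,n\}$,
\[
\sum_{D\in\D(G^\times|\,S)}i^{q([D+D_*])}\,w(D)=\Pf(B^q_S),
\]
where $[D+D_*]$ is taken in $H_1(\SI,\Delta;\Z_2)=H$.
\end{prop}
\begin{proof}
Group the terms according to the set of segments used by $D$. Shrinking the small discs to points shows that $[D+D_*]$ depends only on this set.
Summing over the rest of $D$ produces one factor $f(X)$ for each ladder, where $X$ is the set of corners covered by segments.
The product of these factors vanishes unless each edge of $G$ has all or none of its segments used. In that case, the used edges form a matching $M$ of $G$
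covering exactly the $p_j$ with $j\in S$, and $[D+D_*]=[M]$. There is one factor $-1$ for each crossing of $M$, including the self-crossings, which the signs $(-1)^{s(e)}$ cancel.
We conclude by Lemma \ref{lem:sign}.
\end{proof}

\subsection{Prescribing all the Pfaffians}

Consider a drawing with exactly one edge $e_{jk\alpha}$ of class $\alpha$ between $p_j$ and $p_k$, for all $j<k$ and all $\alpha\in H$.
Let $U_n$ be the surface graph obtained by removing its crossings.

\begin{thm}\label{thm:converse}
Let $(B^q)_{q\in Q}$ be any family of complex skew-symmetric matrices of size $n$. There is a complex weight system $w$ on $U_n$ such that, for all $q\in Q$ and
$S\subset\{1,\dots,n\}$,
\[
\sum_{D\in\D(U_n|\,S)}i^{q([D+D_*])}\,w(D)=\Pf(B^q_S).
\]
\end{thm}
\begin{proof}
The square matrix $(i^{q(\alpha)})_{q,\alpha}$ is invertible. So for each $j<k$, the equations $B^q_{jk}=\sum_\alpha i^{q(\alpha)}x_{jk\alpha}$, $q\in Q$, have a solution.
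Apply Proposition \ref{prop:uncross} with these weights.
\end{proof}

\subsection{Boundary vectors}

In this subsection $\SI$ is closed, and $\SI_0=\SI\setminus\operatorname{int}\Delta$. Let $\G\subset\SI_0$ meet $\partial\SI_0$ in one-valent vertices $p_1,\dots,p_n$.
As in \cite[Section 4.3]{CR2}, its {\em boundary vector\/} is the element
\[
\sum_S\Big(\sum_{D\in\D(\G\,|\,S)}w(D)\Big)\phi_S
\]
of the Grassmann algebra on $\phi_1,\dots,\phi_n$, where $\phi_S$ is the increasing product of the $\phi_j$, $j\in S$. A {\em Gaussian vector\/} is an element of the form
$\sum_S\Pf(A_{S\cup I})\phi_S$, where $A$ is a skew-symmetric matrix indexed by $1,\dots,n$ followed by a finite set $I$. It has the parity of $|I|$.

\begin{thm}\label{thm:boundary}
An element of the Grassmann algebra is the boundary vector of a graph in $\SI_0$ with complex weights if and only if it is a sum of $2^h$ Gaussian vectors of the same parity.
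\end{thm}

For the disc, this is the known description of planar matchgates; see \cite{CG}.

\begin{proof}
Here $|Q|=2^h$ and all $\hat1(q)$ are non-zero. Adding a diagonal block of size two to $A$ increases $|I|$ by two and multiplies a Gaussian vector by any given scalar.
The condition is therefore necessary, by (\ref{equ:pull}) and the identity $1=\sum_q\hat1(q)i^q$.

Conversely, index the given Gaussian vectors $v_q$ by $Q$. Adding blocks, we can represent the vectors $v_q/\hat1(q)$ by matrices $B^q$ with a common set $I$.
Apply Theorem \ref{thm:converse} to these matrices, with $n+|I|$ points. Now shrink $\Delta$ slightly, and join each of $p_1,\dots,p_n$ to the new boundary by a path
of two edges of weight $1$. The end of such a path is matched if and only if $p_j$ is covered by an edge of $U_{n+|I|}$. The points indexed by $I$ are now interior, so they are always covered.
The coefficient of $\phi_S$ in the boundary vector is thus $\sum_q\hat1(q)\Pf(B^q_{S\cup I})$, as required.
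\end{proof}

\subsection{Running time}

The Pfaffian formula counts the dimer configurations of $\G$ in time $4^g|\G|^{O(1)}$. Curticapean and Marx \cite{CM} excluded the time $2^{o(g)}|\G|^{O(1)}$ under the counting
version of the Exponential Time Hypothesis, a hypothesis that recent preprints claim to refute (see \cite{KPS}). The next statement assumes no hypothesis. It ties
the exact base $4$ to exhaustive search for arbitrary Boolean formulas, and will not be used later.

\begin{prop}
Suppose that, for some $0<\e<3$, the dimer configurations of any bipartite graph $\G$ given with an embedding in the closed oriented surface of genus $g$ can be counted in time
$(4-\e)^g(|\G|+g)^{O(1)}$. Then the satisfying assignments of any Boolean formula of length $L$ in $m\le L$ variables can be counted in time $(4-\e)^{m/2}L^{O(1)}$.
\end{prop}
\begin{proof}
We may assume $m=2g$. Let $\alpha_1,\dots,\alpha_{2g}$ be the symplectic basis of $H$ dual to the sides of the standard $4g$-gon. The signs $s_j=i^{q(\alpha_j)}$ identify
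$Q$ with $\{\pm1\}^{2g}$, and (\ref{equ:fourier}) gives $\hat1(q)=4^{-g}\theta(s)$, where
\[
\theta(s)=\prod_{j=1}^g(1+s_{2j-1}+s_{2j}-s_{2j-1}s_{2j})=\pm2^g.
\]
Write the $j$-th variable as $(1+s_j)/2$, conjunction as a product, and negation as $x\mapsto1-x$. The given formula becomes an arithmetic formula $\Phi(s)$ with values $0$ and $1$.
Valiant's construction \cite{Val} gives a matrix $M(s)$ of size $N=O(L)$, with entries among $0,\pm1,\pm\frac12,\pm s_j$, such that $\det M(s)=\theta(s)\Phi(s)$.

Each entry of $2M(s)$ is a sum of at most two terms $\pm1$ or $\pm s_j$. For each term in position $(k,l)$, draw an edge from $p_k$ to $p_{N+l}$ with weight $\pm1$ and class
$0$ or $\alpha_j$, as a broken line with boundedly many pieces in the $4g$-gon. The bipartite graph $G^\times$ is built in polynomial time, has weights $\pm1$, and by
Proposition \ref{prop:uncross},
\[
Z(G^\times;w)=\pm\sum_s4^{-g}\theta(s)\det(2M(s))=\pm2^N\sum_s\Phi(s).
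\]
Replace the weight $-1$ by an indeterminate $X$. The value of $Z$ at a positive integer $X$ counts the dimer configurations of the graph in which each edge of weight $X$ is replaced
by $X$ parallel paths of length three. Polynomially many such values determine the value at $X=-1$ by interpolation.
\end{proof}

\section{Optimality of the Pfaffian formula}
\label{sec:optimal}

We shall keep a few weights variable, and measure the family of polynomials obtained by giving numerical values to the others.
This way of proving lower bounds goes back to Nechiporuk and, in the algebraic setting, to Kalorkoti \cite{Kal}. Here it loses nothing, because Theorem \ref{thm:converse}
produces a whole secant variety.

\subsection{Sums of read-once Pfaffians}

Let $W$ be the space of multi-affine polynomials in $y_1,\dots,y_t$, of dimension $2^t$, and set $Y_k=\{P\in W\,|\,\rk P\le k\}$, with $Y_0=\{0\}$.
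Let $J(y)$ be the block diagonal matrix with blocks $\left(\begin{smallmatrix}0&y_a\\-y_a&0\end{smallmatrix}\right)$, $a=1,\dots,t$. Let $X\subset W$ be the set of polynomials
$c\Pf(B+J(y))$, with $c\in\C$ and $B$ skew-symmetric of size $2t$.

\begin{lem}\label{lem:secant}
The sums of $k$ elements of $X$ are Zariski dense in $Y_k$. If $k\ge1$ and $2t^2(k-1)<2^t$, then $Y_{k-1}\neq Y_k$.
\end{lem}
\begin{proof}
The elements of $X$ are read-once Pfaffians. Conversely, consider a read-once Pfaffian $\Pf(A_0+\sum_ay_a\,u_a\wedge v_a)$, where $u\wedge v=uv^T-vu^T$.
Adding constant blocks, we may assume that the size is even and exceeds $2t$. After an arbitrarily small perturbation, the vectors $u_1,v_1,\dots,u_t,v_t$ are independent.
A change of basis, which multiplies the Pfaffian by a constant, makes them the first $2t$ basis vectors. The matrix is now
\[
\begin{pmatrix}B'+J(y)&C\\-C^T&E\end{pmatrix},
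\]
and after another small perturbation $E$ is invertible. Its Pfaffian is then equal to $\Pf(E)\Pf(B'+CE^{-1}C^T+J(y))$, which lies in $X$.
So every read-once Pfaffian is a limit of elements of $X$, which proves the first claim.

The set $X$ depends on $t(2t-1)+1\le2t^2$ parameters, so $\dim Y_{k-1}\le2t^2(k-1)<\dim W$. If $Y_{k-1}=Y_k$, then $Y_{k-1}+Y_1\subset Y_{k-1}$, and $Y_{k-1}$ contains all finite sums
of elements of $Y_1$. But $Y_1$ contains all multiples of monomials. So $Y_{k-1}=W$, a contradiction.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{thm:main}
Every compact connected surface $\SI$ contains a surface graph $\G$, with a dimer configuration $D_0$, such that
\[
\rk Z_\varphi(\G;w)=r(\varphi)
\]
for all $\varphi\colon H\to\C$. In particular, $\rk Z_\alpha(\G;w)=2^b$ for all $\alpha\in H$, and $\rk Z(\G;w)=2^h$.

Furthermore, $\G$ has $2b+8$ edges with the following property. Given $\varphi$, for almost all positive values of the other weights, $Z_\varphi(\G;w)$ still has rank $r(\varphi)$
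as a polynomial in the weights of these edges.
\end{thm}

The last assertion means that no shorter formula exists even if its matrices may depend arbitrarily on all but $2b+8$ of the weights.

\begin{proof}
The upper bound is Proposition \ref{prop:formula}. Since giving values to variables does not increase the rank, it is enough to prove the last assertion.
Let $r=r(\varphi)$, which we may assume to be positive.

Set $t=2b+8$. Then $(2b+8)^2\le2^{b+7}$, so $2t^2(r-1)<2^t$. Let $\G$ be the union of $U_{2t+2}$ and of the $t+1$ chords $p_{2a-1}p_{2a}$ of $\Delta$, and let $D_0$ consist of $D_*$ and these chords.
Denote by $y_1,\dots,y_t$ the weights of the first $t$ chords, and by $w'$ all the other weights.

For each $q\in Q$, choose any scalar $c_q$ and any skew-symmetric matrix $C^q$ of size $2t$. Give the last chord the weight $0$, and give $U_{2t+2}$ the weights provided by Theorem \ref{thm:converse}
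for the matrices
\[
B^q=C^q\oplus\begin{pmatrix}0&c_q\\-c_q&0\end{pmatrix}.
\]
Sort the dimer configurations of $\G$ by the set $T\subset\{1,\dots,t\}$ of chords that they use, and let $S_T$ index the points not covered by these chords. We get
\[
Z^q(\G;w',y)=\sum_T\Big(\prod_{a\in T}y_a\Big)\Pf(B^q_{S_T})=c_q\Pf(C^q+J(y)).
\]
No sign appears in the last equality, as a pair of consecutive indices crosses no other pair.

By (\ref{equ:fourier}), the image of the polynomial map $w'\mapsto Z_\varphi(\G;w',\cdot)\in W$ therefore contains every sum of $r$ elements of $X$. By Lemma \ref{lem:secant}, this image is not contained
in the closed set $Y_{r-1}$. So the preimage of $Y_{r-1}$ is a proper algebraic subset of the space of complex weights $w'$. It meets the positive real weights in a set of measure zero.
\end{proof}

\begin{rem}
The rank does not drop if we replace an edge by a path of length three, add an edge or such a path, or add a pendant edge ending at an unmatched boundary vertex.
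Indeed, the old partition functions are specializations of the new ones. So $\G$ can be taken simple, and cellularly embedded as required in \cite{CR2}.
\end{rem}

\begin{cor}
The largest Pfaffian number of a graph of genus at most $g$ is $4^g$.\qed
\end{cor}

\subsection{The Ising model}

Up to a change of variables and an explicit factor, the Ising partition function of a graph $G$ is the polynomial $\E(G;x)=\sum_Cx(C)$, where $C$ runs over the sets of edges
with even degree at each vertex. The {\em face-width\/} of $G\subset\SI$ is the least number of points in which a non-contractible closed curve meets $G$.
We use the following theorem of Robertson and Seymour \cite{RS}: if $\SI$ is closed and is not the sphere, then any given graph embedded in $\SI$ is a minor of all graphs in $\SI$ of large enough face-width.

\begin{cor}
Let $\SI$ be a closed surface other than the sphere. Every graph $G\subset\SI$ of large enough face-width satisfies $\rk\E(G;x)=2^h$.
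\end{cor}

The theorem of \cite{LM} needs no assumption on the face-width, but concerns only certain signed adjacency matrices of the Fisher graph.

\begin{proof}
Fisher's construction \cite{Fis,LM} gives a graph in $\SI$ whose dimer partition function becomes $\E(G;x)$ when its additional edges get the weight $1$. Hence $\rk\E(G;x)\le2^h$.

Let $\G$ and $D_0$ be as in Theorem \ref{thm:main}. If the face-width of $G$ is large, then $\G$ is a minor of $G$. Setting $x_e=0$ on the deleted edges and $x_e=1$ on the contracted forest
turns $\E(G;x)$ into $\E(\G;x)$. Next, the linear map $P(y)\mapsto yP(1/y)$, applied to one variable, preserves read-once Pfaffians, because
\[
y\Pf(A+y^{-1}u\wedge v)=\Pf\begin{pmatrix}A&v&u\\-v^T&0&y\\-u^T&-y&0\end{pmatrix}.
\]
Applying it to each edge of $D_0$ turns $\E(\G;w)$ into $O(w)=\sum_Cw(C+D_0)$, the sum over all sets of edges with odd degree at each vertex.
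If $\G$ has $2m$ vertices, the smallest of these sets are the dimer configurations, so $Z(\G;w)=\lim_{s\to0}s^{-m}O(sw)$. Therefore $2^h=\rk Z(\G;w)\le\rk\E(G;x)$.
\end{proof}

\subsection{Graphs of linear size}

For twisted adjacency matrices, much smaller graphs suffice. As in \cite{PS1}, we take copies of one toroidal graph. The invariant we use is the rank of a matrix of partial derivatives,
in the manner of \cite{NW}.

\begin{thm}
For every $g\ge1$, there is a connected simple bipartite graph $\G$ of genus $g$, with $O(g)$ vertices, such that $\pf(\G)=\pf_\C(\G)=4^g$.
\end{thm}
\begin{proof}
On the torus, take black vertices $p_1,p_2$ and white vertices $p_3,p_4$. Join each black vertex to each white one by four edges, one in each class of $H$.
Remove the crossings to get a connected bipartite graph $T$. Make it simple by replacing each edge by a path of length three, with the old weight at the black end and the weight $1$ elsewhere.
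The only variable weights are those of the eight edges at $p_1$ and of the eight edges at $p_2$. By Proposition \ref{prop:uncross},
\[
Z(T;w)=\sum_{q\in Q}\hat1(q)\,\big(B^q_{14}B^q_{23}-B^q_{13}B^q_{24}\big).
\]
The eight numbers $B^q_{13},B^q_{14}$ are linear coordinates on the weights at $p_1$, and likewise at $p_2$. So $Z(T;w)$ is a bilinear form of rank $8$.

On the other hand, the Pfaffian of a twisted adjacency matrix of $T$ is, up to sign, a determinant with rows indexed by the black vertices. Only the rows $p_1$ and $p_2$ vary, and they vary linearly.
Either the other rows are dependent and the determinant vanishes, or it depends only on the images of these two rows in a quotient of dimension two.
It is thus a bilinear form of rank at most $2$.

Let $\G$ consist of $g$ copies of $T$ in the connected sum of $g$ tori, joined by $g-1$ edges between vertices of opposite colors. Give these edges the weight $0$, and specialize the weights of each copy as above.
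A polynomial that is linear in the weights at each copy of $p_1$ and at each copy of $p_2$ defines a bilinear form on $(\C^8)^{\otimes g}\times(\C^8)^{\otimes g}$.
Ranks multiply under tensor products. So the form defined by $Z(\G;w)$ has rank $8^g$, whereas the form defined by the Pfaffian of a twisted adjacency matrix has rank at most $2^g$.
Hence $\pf_\C(\G)\ge4^g$. Proposition \ref{prop:formula} gives equality, and shows that $\G$ has no embedding of smaller genus.
\end{proof}

\section{Bipartite graphs and height functions}
\label{sec:bipartite}

In this section, $\SI$ is closed and oriented of genus $g\ge1$, and $\G\subset\SI$ is bipartite with a dimer configuration $D_0$. Inequalities between 1-chains, and absolute values, are understood edge by edge.

\subsection{The Newton polytope}

Orient the edges from white to black. The dimer configurations are the integer points of the polytope
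\[
\PP=\{x\in C_1(\G;\R)\,|\,x\ge0,\ \partial x=\partial D_0\},
\]
which is their convex hull by Birkhoff's theorem. As on the torus \cite{KOS}, the {\em Newton polytope\/} of $\G$ is
\[
\N=\{[x-D_0]\,|\,x\in\PP\}\subset H_1(\SI;\R).
\]
We say that $\G$ is {\em $R$-wide\/} if $H_1(\SI;\Z)$ has a basis $\alpha_1,\dots,\alpha_{2g}$ with $R\alpha_j\in\N-\N$ for all $j$.

A face is a component of $\SI\setminus\G$, and a 2-chain is a function $u$ on the faces. Its boundary is given by $\partial u(e)=u(e^l)-u(e^r)$, where $e^l$ and $e^r$ are the faces to the left
and to the right of $e$. By duality, $H_2(\SI,\G;\Z)\cong H^0(\SI\setminus\G;\Z)$, and $H_1(\SI,\G;\Z)\cong H^1(\SI\setminus\G;\Z)$ is torsion free. The exact sequence of the pair then gives two facts.
First, an integer or real cycle of $\G$ that is null-homologous in $\SI$ is the boundary of a 2-chain with the same coefficients. Second, if $H_1(\G)\to H_1(\SI)$ is onto over $\R$, as it is when $\G$ is $R$-wide with $R>0$,
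then it is onto over $\Z$.

We shall produce dimer configurations by rounding real height functions (compare \cite{Thu} and \cite[Section 5]{CR2}).

\begin{lem}\label{lem:round}
Let $C$ be an integer 1-chain with $\partial C=\partial D_0$, and let $u$ be a real 2-chain such that $C+\partial u$ is positive on every edge. If $u$ takes integer values on a set $T$ of faces,
then $C+\partial(\lfloor u\rfloor-1_T)$ is a dimer configuration.
\end{lem}
\begin{proof}
Set $u'=u-\delta1_T$ with $\delta>0$ small. Then $\lfloor u'\rfloor=\lfloor u\rfloor-1_T$, and $C(e)+u'(e^l)\ge u'(e^r)$ for all $e$. Taking integer parts shows that $C+\partial\lfloor u'\rfloor$ is an integer point of $\PP$.
\end{proof}

\subsection{Uniqueness of the Pfaffian formula}

\begin{thm}\label{thm:wide}
If $\G$ is $R$-wide with $R=128\,g\,4^g$, then $\pf(\G)=\pf_\C(\G)=4^g$. Furthermore, in any identity
\[
Z(\G;w)=\sum_{l=1}^{4^g}c_l\Pf A(\lambda_lw)
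\]
with twisted adjacency matrices, the terms are, up to order, the polynomials $\hat1(q)Z^q(\G;w)$, $q\in Q$.
\end{thm}
\begin{proof}
Set $n=2g$ and $m=4^g$, and suppose given such an identity with $k\le m$ terms. We may delete the edges that lie in no dimer configuration, as their weights do not occur.
Fix $q\in Q$, and let $\sigma(a)=i^{q(a\bmod2)}=\pm1$ for $a\in H_1(\SI;\Z)$, which we identify with $\Z^n$ by the basis $(\alpha_j)$. By Proposition \ref{prop:formula}, after changing
$c_l$ and $\lambda_l$, the $l$-th term is $c_lZ^q(\G;\lambda_lw)$. Comparing coefficients gives
\begin{equation}\label{equ:char}
\sigma([D-D_0])=\sum_{l=1}^kc_l\lambda_l(D)\qquad\text{for all dimer configurations $D$.}
\end{equation}
We regard each $\lambda_l$ as a homomorphism $C_1(\G;\Z)\to\C^*$. The plan is to eliminate some terms by changing heights on a few faces, and to vary the homology class in such a way that the remaining terms behave like characters.

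\smallskip
{\em Step 1: a metric on the faces.\/} Choose $x_j^\pm\in\PP$ such that the cycle $z_j=(x_j^+-x_j^-)/R$ has class $\alpha_j$. Let $x_0$ be the average of all dimer configurations, and set
\[
\bar x=\frac12x_0+\frac1{4n}\sum_{j=1}^n(x_j^++x_j^-)\in\PP.
\]
Then $\bar x$ is positive on every edge, and
\begin{equation}\label{equ:small}
\sum_j|z_j|\le\e\bar x,\qquad\text{where}\quad\e=\frac{4n}R=\frac1{16m}.
\end{equation}
Let $d$ be the path metric on the faces in which crossing an edge $e$ has length $\bar x(e)$.

\smallskip
{\em Step 2: marking terms.\/} Start with $F=\emptyset$, and examine $l=1,\dots,k$ in turn. If there is a face $f$, at distance at least $4$ from all faces of $F$, such that $\lambda_l(\partial f)\ne1$, then add one such face
to $F$, set $\nu_f=\lambda_l(\partial f)$, and mark $l$. In the end, $|F|\le m$, and the faces of $F$ are at mutual distances at least $4$. Let $F^+$ be the set of faces at distance less than $4$ from some face of $F$.
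If $l$ is unmarked, then $\lambda_l(\partial f)=1$ for all $f\notin F^+$.

\smallskip
{\em Step 3: cycles with integer heights on $F^+$.\/} Write $z_j=\gamma_j+\partial\zeta_j$, with $\gamma_j$ an integer cycle of class $\alpha_j$ and $\zeta_j$ a real 2-chain. By (\ref{equ:small}), $\zeta_j$ is $\e$-Lipschitz
as a map to $\R/\Z$. So $\zeta_j(F^+)$ is covered, modulo $1$, by at most $m$ arcs of length $8\e=1/(2m)$. It therefore misses an open arc of length $1/(2m)$.
Let $\theta_j\colon\R\to\R$ be a continuous function with slope $2m$ on the lifts of this arc and with integer values elsewhere. It satisfies $\theta_j(s+1)=\theta_j(s)+1$.
Set $\eta_j=\theta_j\circ\zeta_j$ and $z_j'=\gamma_j+\partial\eta_j$. Then $\eta_j$ takes integer values on $F^+$. Moreover,
\[
z'_j(e)=\theta_j\big(\zeta_j(e^l)+\gamma_j(e)\big)-\theta_j\big(\zeta_j(e^r)\big),
\]
so $|z_j'|\le2m|z_j|$, and $\sum_j|z'_j|\le\bar x/8$.

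\smallskip
{\em Step 4: a family of dimer configurations.\/} Choose $t_j\in[0,1)$ such that $\bar x+\sum_jt_jz_j-D_0$ has an integral homology class $a_*$. Then $\bar x+\sum_jt_jz_j=C+\partial u_0$, where $u_0$ is a real 2-chain and $C$ is an integer chain with
$\partial C=\partial D_0$ and $[C-D_0]=a_*$. Let $\psi\colon F\to[0,1)$ be such that $u_0+\psi$ takes integer values on $F$. This function is $\frac14$-Lipschitz. Extend it to all faces with the same Lipschitz constant,
by $\psi(f)=\min_{f'\in F}(\psi(f')+\frac14d(f,f'))$, or by $\psi=0$ if $F$ is empty. Set $u=u_0+\psi$. For $a\in\{0,1,2,3\}^n$, the chain
\[
C+\sum_ja_j\gamma_j+\partial\Big(u+\sum_ja_j\eta_j\Big)=\bar x+\sum_jt_jz_j+\partial\psi+\sum_ja_jz_j'
\]
is at least $(1-\e-\frac14-\frac38)\bar x$, which is positive. By Lemma \ref{lem:round}, for each $T\subset F$,
\[
D_{a,T}=C+\sum_ja_j\gamma_j+\partial\Big(\Big\lfloor u+\sum_ja_j\eta_j\Big\rfloor-1_T\Big)
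\]
is a dimer configuration, and $[D_{a,T}-D_0]=a_*+a$.

\smallskip
{\em Step 5: elimination.\/} Apply (\ref{equ:char}) to $D_{a,T}$, multiply by $\prod_{f\in T}(-\nu_f)$, and sum over $T\subset F$. This gives
\[
\sigma(a_*+a)\prod_{f\in F}(1-\nu_f)=\sum_lc_l\,\lambda_l(D_{a,\emptyset})\prod_{f\in F}\Big(1-\frac{\nu_f}{\lambda_l(\partial f)}\Big).
\]
The product on the left is non-zero, and the marked terms on the right vanish. If $l$ is unmarked, then only the heights on $F^+$ affect $\lambda_l(D_{a,\emptyset})$, and these are equal to
$\lfloor u\rfloor+\sum_ja_j\eta_j$. Hence $\lambda_l(D_{a,\emptyset})=\lambda_l(D_{0,\emptyset})\mu_l^a$, where
\[
\mu_l^a=\prod_j\mu_{lj}^{a_j}\qquad\text{and}\qquad\mu_{lj}=\lambda_l(\gamma_j)\prod_{f\in F^+}\lambda_l(\partial f)^{\eta_j(f)}.
\]
So there are constants $c'_l$ such that
\begin{equation}\label{equ:box}
\sigma(a_*+a)=\sum_{l\text{ unmarked}}c'_l\,\mu_l^a\qquad\text{for all }a\in\{0,1,2,3\}^n.
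\end{equation}

\smallskip
{\em Step 6: counting terms.\/} Consider the matrix with entries $\sigma(a_*+a+a')$, for $a,a'\in\{0,1\}^n$. Up to signs of rows and columns, its entries are $(-1)^{a\cdot a'}$, where the dot is the intersection form.
This form is non-degenerate, so the matrix has rank $m$. By (\ref{equ:box}), it is a sum of matrices of rank at most one, one for each unmarked $l$.
Therefore $k=m$, which proves the first assertion. It also follows that no term is marked, that all $c'_l$ are non-zero, and that the $m$ vectors $(\mu_l^a)_{a\in\{0,1\}^n}$ are linearly independent.

Thus $F$ is empty, and $\lambda_l(\partial f)=1$ for all $l$ and $f$. This means that $\lambda_l(D)=\lambda_l(D_0)\mu_l^{[D-D_0]}$ for every $D$. As $\sigma$ is invariant under translation by $2\alpha_j$, equation (\ref{equ:box}) gives
$\sum_lc'_l(\mu_{lj}^2-1)\mu_l^a=0$ for all $a\in\{0,1\}^n$. Hence $\mu_{lj}=\pm1$, and the $\mu_l$ are the $m$ characters of $H$. So the terms of the identity are multiples of the polynomials $Z^{q'}$, each $q'\in Q$ occurring once.
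These polynomials are linearly independent, since the $D_{a,\emptyset}$ realize all classes of $H$. The coefficients are therefore those of (\ref{equ:fourier}).
\end{proof}

\subsection{Regular graphs}

We need a consequence of two theorems of Mahler \cite[Chapter V, Lemma 8 and Chapter VIII, Theorem VI]{Cas}. Consider a lattice in a real normed space of dimension $n\ge2$.
If all non-zero vectors of the dual lattice have dual norm at least $\rho$, then the lattice has a basis of vectors of norm at most $n\cdot n!/(2\rho)$.

\begin{cor}
Let $\G\subset\SI$ be a $d$-regular bipartite graph whose faces are discs. If its face-width is at least $64\,d\,g^2(2g)!\,4^g$, then the conclusions of Theorem \ref{thm:wide} hold.
\end{cor}
\begin{proof}
Let $\ell$ be the face-width, and let $\omega\in H^1(\SI;\Z)$ be non-zero. By linear programming duality, the maximum of $\omega([z])$ over the real cycles $z$ of $\G$ with $|z|\le1$ equals the minimum of $\sum_e|c(e)|$ over
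the real cellular cocycles $c$ representing $\omega$. Incidence matrices of oriented graphs are totally unimodular, so this minimum is attained by an integer cocycle. Such a cocycle is a sum of closed walks in the dual graph, of total length
$\sum_e|c(e)|$, and one of them is non-contractible. So there is a cycle $z$ with $|z|\le1$ and $\omega([z])\ge\ell$.

The chains $e\mapsto(1\pm z(e))/d$ lie in $\PP$, so $\omega$ takes a value at least $\rho=2\ell/d$ on $\N-\N$. This holds for all $\omega\ne0$, and $\N$ is a rational polytope. Hence $\N-\N$ is the unit ball of a norm,
to which Mahler's bound applies. It shows that $\G$ is $R$-wide for $R=\rho/(g\,(2g)!)\ge128\,g\,4^g$, and hence for all smaller $R$.
\end{proof}

For example, the dual of the barycentric subdivision of any fine enough triangulation of $\SI$ is a cubic bipartite graph of Pfaffian number $4^g$.

\begin{rem}
Large face-width alone is not enough, even if each edge lies in a dimer configuration. Take a 2-connected cubic graph of large face-width and an edge $st$. Orient the graph acyclically, with $s$ as the only source and $t$ as the only sink,
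and then reverse $st$. Split each vertex into an edge that separates the incoming edges from the outgoing ones, and let $D_0$ consist of the new edges. The resulting graph is bipartite, has large face-width, and has each edge in some dimer configuration.
Any $D\neq D_0$ differs from $D_0$ by a single cycle, which passes through $ts$. Changing the sign of all old edges but $ts$ therefore turns the bipartite determinant into $Z$, and the Pfaffian number is $1$.
\end{rem}

\begin{rem}
We have not tried to optimize the constant $R$. We do not know whether the graphs of Theorem \ref{thm:wide} also have Pfaffian rank $4^g$, nor what should replace the width of $\N$ for graphs that are not bipartite.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AJ} N. R. Aravind and P. S. Joglekar, \emph{On the expressive power of read-once determinants}, arXiv:1508.06511.

\bibitem{CG} J.-Y. Cai and A. Gorenstein, \emph{Matchgates revisited}, Theory Comput. \textbf{10} (2014), 167--197.

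\bibitem{Cas} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{Cim} D. Cimasoni, \emph{Dimers on graphs in non-orientable surfaces}, Lett. Math. Phys. \textbf{87} (2009), 149--179.

\bibitem{CR1} D. Cimasoni and N. Reshetikhin, \emph{Dimers on surface graphs and spin structures. I}, Comm. Math. Phys. \textbf{275} (2007), 187--208.

\bibitem{CR2} D. Cimasoni and N. Reshetikhin, \emph{Dimers on surface graphs and spin structures. II}, Comm. Math. Phys. \textbf{281} (2008), 445--468; arXiv:0704.0273.

\bibitem{CM} R. Curticapean and D. Marx, \emph{Tight conditional lower bounds for counting perfect matchings on graphs of bounded treewidth, cliquewidth, and genus}, Proc. SODA 2016, 1650--1669.

\bibitem{Fis} M. E. Fisher, \emph{On the dimer solution of planar Ising models}, J. Math. Phys. \textbf{7} (1966), 1776--1781.

\bibitem{GL} A. Galluccio and M. Loebl, \emph{On the theory of Pfaffian orientations. I. Perfect matchings and permanents}, Electron. J. Combin. \textbf{6} (1999), R6.

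\bibitem{JML} E. Junchaya, A. A. A. Miranda and C. L. Lucchesi, \emph{Lower bounds for the Pfaffian number of graphs}, arXiv:2603.00334.

\bibitem{Kal} K. A. Kalorkoti, \emph{A lower bound for the formula size of rational functions}, SIAM J. Comput. \textbf{14} (1985), 678--687.

\bibitem{Kas} P. W. Kasteleyn, \emph{Graph theory and crystal physics}, in: Graph Theory and Theoretical Physics, Academic Press, 1967, 43--110.

\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, \emph{Dimers and amoebae}, Ann. of Math. \textbf{163} (2006), 1019--1056.

\bibitem{KPS} M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi, \emph{After ETH: foundations of subexponential parameterized algorithms}, arXiv:2612.03668.

\bibitem{LM} M. Loebl and G. Masbaum, \emph{On the optimality of the Arf invariant formula for graph polynomials}, Adv. Math. \textbf{226} (2011), 332--349.

\bibitem{ML} A. A. A. Miranda and C. L. Lucchesi, \emph{Matching signatures and Pfaffian graphs}, Discrete Math. \textbf{311} (2011), 289--294.

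\bibitem{NW} N. Nisan and A. Wigderson, \emph{Lower bounds on arithmetic circuits via partial derivatives}, Comput. Complexity \textbf{6} (1997), 217--234.

\bibitem{Nor} S. Norine, \emph{Drawing 4-Pfaffian graphs on the torus}, Combinatorica \textbf{29} (2009), 109--119.

\bibitem{PS1} P. Pant and R. Singh, \emph{Exponential lower bounds for the Pfaffian number of graphs}, arXiv:2605.21077.

\bibitem{PS2} P. Pant and R. Singh, \emph{An odd Pfaffian number}, arXiv:2609.22928.

\bibitem{RS} N. Robertson and P. D. Seymour, \emph{Graph minors. VII. Disjoint paths on a surface}, J. Combin. Theory Ser. B \textbf{45} (1988), 212--254.

\bibitem{Tes} G. Tesler, \emph{Matchings in graphs on non-orientable surfaces}, J. Combin. Theory Ser. B \textbf{78} (2000), 198--231.

\bibitem{Thu} W. P. Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly \textbf{97} (1990), 757--773.

\bibitem{Val} L. G. Valiant, \emph{Completeness classes in algebra}, Proc. STOC 1979, 249--261.

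\end{thebibliography}

\end{document}
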